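\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\H}{{\rm H}}
\newcommand{\Hnr}{{\rm H}_{\rm nr}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Bal}{{\rm Bal}}
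\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cores}{\operatorname{cor}}

\begin{document}
\title[Cohomological invariants and trivalent graphs]{Top degree cohomological invariants of moduli of curves and trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 4$ we compute all the cohomological invariants of highest possible degree of the moduli stack $\Mcal_{g,n}$, over a finite field, a local field or a finitely generated field of positive characteristic. They are exactly the weight systems on trivalent graphs. We also carry out the computation for principally polarized abelian varieties of any dimension $g\geq 3$.
\end{abstract}
\maketitle

\section*{Introduction}

Jaramillo Puentes and Pirisi \cite{JP} recently used theta characteristics to show that, over a totally real field, the stacks $\Mcal_g$ and $\Acal_g$ have nonconstant cohomological invariants for all $g\geq3$. Their classes have degrees $2^{g-2}$ and $2^{g-1}$. For $g\geq 6$ these exceed the dimension, so the classes owe their existence to the arithmetic of the base field. Most other work concerns low genus or hyperelliptic curves \cite{Pir,DLP1,DLP2,DL}. This suggests three questions, the last of which was asked by Di Lorenzo \cite{DL}:
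\begin{enumerate}
\item Can one find \emph{all} the invariants of degree greater than the dimension?
\item Do such invariants exist over non-real fields, and can they have odd order?
\item Is there a structure underlying the invariants of $\Mcal_{g,n}$ as $g$ and $n$ vary?
\end{enumerate}
We answer the first two questions over finite fields, and we find such a structure in the top degree over a larger class of fields.

Let $\bfk$ be either a finitely generated field of characteristic $p>0$, or a non-archimedean local field of residue characteristic $p$. Put $c=1+{\rm trdeg}(\bfk/\FF_p)$ in the first case and $c=2$ in the second. Fix an integer $m$ prime to $p$, and write $\H^i(F)=\H^i_{\rm Gal}(F,\ZZ/m\ZZ(i-1))$. Thus $\H^c(\bfk)$ is $\ZZ/m\ZZ$ if $\bfk$ is finite or local, and it is the $m$-torsion of ${\rm Br}(\bfk)$ if $\bfk$ is a global function field.

Consider connected trivalent graphs with first Betti number $g$, with $n$ labelled legs, and with a total order on their $3g-3+n$ edges. Loops and parallel edges are allowed. A \emph{weight system} with values in an abelian group $A$ is a function on the isomorphism classes of these graphs which is alternating in the order of the edges and satisfies the IHX relation
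\[w(\Gamma_1)+w(\Gamma_2)+w(\Gamma_3)=0.\]
Here $\Gamma_1,\Gamma_2,\Gamma_3$ are obtained from an ordered graph with one four-valent vertex by splitting that vertex in the three possible ways, the new edge coming last. We write $W_{g,n}(A)$ for the group of weight systems.

\begin{maintheorem}\label{thm:A}
Let $g\geq 4$, $n\geq 0$ and $\delta=3g-3+n$. Over $\bfk$, the group $\Inv^i(\Mcal_{g,n},\H)$ vanishes for $i>\delta+c$, and the iterated residues at the totally degenerate stable curves give an isomorphism
\[\Inv^{\delta+c}(\Mcal_{g,n},\H)\simeq W_{g,n}(\H^c(\bfk)).\]
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $g\geq 3$ and $\delta=g(g+1)/2$, and let $\Acal'_g$ be the rigidification of $\Acal_g$ along $\{\pm1\}$. Over $\bfk$, the group $\Inv^i(\Acal'_g,\H)$ vanishes for $i>\delta+c$, and
\[\Inv^{\delta+c}(\Acal'_g,\H)\simeq\begin{cases}\H^c(\bfk)& g\text{ odd},\\ \H^c(\bfk)_2& g\text{ even}.\end{cases}\]
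The pullback to $\Inv^{\delta+c}(\Acal_g,\H)$ is injective, and it is bijective if $m$ is odd.
\end{maintheorem}

In particular, the invariants of $\Mcal_g$ of degree greater than $3g-3$ over $\FF_q$ form a finite group that does not depend on $q$. Modulo $2$ its dimension tends to infinity with $g$, and for $g=6$ and $g=10$ there are invariants of every order prime to $q$ (Corollary \ref{cor:final}). The theorems do not give the whole ring of invariants. They say nothing about lower degrees, about algebraically closed fields, or about number fields. For the real numbers see Remark \ref{rmk:real}.

Both results come from Theorem \ref{thm:general}, which concerns arbitrary smooth proper Deligne--Mumford stacks with a simple normal crossings boundary. Its arithmetic input is Kato's cohomological Hasse principle, proved by Kerz and Saito \cite{KS1}. The link between Kato homology and dual complexes goes back to Jannsen and Saito \cite{JS}. The closest earlier result is the McKay principle of Kerz and Saito \cite{KS2}, which treats global quotients by finite groups over finitely generated fields. We use a local argument instead, which applies to stacks, allows wild stabilizers and mixed characteristic, and gives the isomorphism explicitly. We first show that every iterated residue of a class can be computed on a toric singularity. We then construct classes with prescribed residues on an alteration and push them down. The description of the boundary of $\overline{\Mcal}_{g,n}$ by graphs is that of \cite{ACP}. The appearance of graph homology parallels the computations of top weight rational cohomology in \cite{CGP} and \cite{BBC}.

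\subsection*{Notation}
All statements split into primary parts. In the proofs we may therefore assume that $m$ is a power of a prime $\ell\neq p$, and we put $\Lambda=\ZZ/m\ZZ$. The $r$-torsion of an abelian group $A$ is $A_r$. Residue fields are denoted by $\kappa(-)$. A stack is denoted by a calligraphic letter and its coarse space by the corresponding roman letter.

Throughout, $\Ocal$ is either a finite field of characteristic $p$ or the valuation ring of a local field of residue characteristic $p$. We refer to the second possibility as the \emph{local case}. For a finite field $\kappa$ we identify $\H^1(\kappa)$ with $\Lambda$ by evaluating at Frobenius. Restriction then becomes multiplication by the degree, and corestriction becomes the identity.

\section{Preliminaries}

\subsection{Iterated residues}
The groups $\H^\bullet(F)$ form a module over Milnor K-theory, with the usual restriction, corestriction and residue maps \cite{Kat,Rost}.

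Let $F$ be the function field of an integral projective $\Ocal$-scheme of dimension $d$. A \emph{chain} of length $r$ on $F$ is a composite of $r$ discrete valuations, each given by a prime divisor on a normal projective model of the preceding residue field. A chain of length $d$ is called \emph{full}. Its residue field is finite.

Composing residue maps, a chain $v$ of length $r$ gives $\partial_v\colon\H^i(F)\to\H^{i-r}(\kappa(v))$. The value group of $v$ is $\ZZ^r$ with the lexicographic order, so an $r$-tuple $f=(f_1,\dots,f_r)$ of elements of $F^*$ has a well defined determinant $\det v(f)\in\ZZ$. If $a$ is a cohomology class of the valuation ring, then
\begin{equation}\label{eq:det}
\partial_v(\{f_1,\dots,f_r\}\cdot a)=\det v(f)\cdot a|_{\kappa(v)}.
\end{equation}
Let $F'/F$ be a finite extension. Restrictions and extensions of chains are chains. If $v'$ extends $v$ and $e(v'/v)$ is the index of the value groups, then $\det v'(f)=e(v'/v)\det v(f)$. Iterating the standard formulas for discrete valuations gives
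\begin{gather}
\partial_{v'}(\alpha|_{F'})=e(v'/v)\,(\partial_v\alpha)|_{\kappa(v')},\label{eq:res}\\
\partial_v\circ\cores=\sum_{v'|v}\cores\circ\,\partial_{v'},\qquad \sum_{v'|v}e(v'/v)[\kappa(v'):\kappa(v)]=[F':F].\label{eq:cor}
\end{gather}
By passing to the limit, \eqref{eq:det} and \eqref{eq:res} also hold for extensions of $v$ to infinite algebraic extensions of $F$, provided that $e$ is finite.

If $v$ dominates a normal local ring $S$ with fraction field $F$, then the henselization $S^h$ embeds in the henselization of the valuation ring. Hence $\partial_v$ kills every class that vanishes over $\Frac S^h$.

\begin{lm}\label{lm:local}
Let $\Ocal'$ be a field or an excellent henselian discrete valuation ring, whose residue field is infinite and algebraic over $\FF_p$. Let $S$ be the henselization of a smooth $\Ocal'$-scheme at a closed point of its closed fibre, and let $\kappa$ be the residue field of $S$. Let $t_1,\dots,t_d$ be a regular system of parameters, containing a uniformizer of $\Ocal'$ if $\Ocal'$ is not a field.

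Suppose that $\alpha\in\H^{d+1}(\Frac S)$ is unramified at all height one primes other than $(t_1),\dots,(t_r)$. If $r<d$ then $\alpha=0$. If $r=d$ then $\alpha=\{t_1,\dots,t_d\}\cdot a$ for a unique $a\in\H^1(\kappa)$.
\end{lm}
\begin{proof}
We identify the cohomology of $\kappa$ with that of $S$. We show by induction on $r$ that a class of any degree with this ramification has the form
\[\sum_{J\subset\{1,\dots,r\}}\{t_j\}_{j\in J}\cdot a_J,\qquad a_J\in\H^\bullet(\kappa).\]
For $r=0$ this is the exactness of the Gersten complex of $S$. That is proved in \cite{BO} over a field, and in \cite{SS} for henselian local rings of smooth schemes over a henselian discrete valuation ring with infinite residue field.

For $r>0$, the residue along $t_r$ is a class on $S/(t_r)$. It is unramified outside $t_1\cdots t_{r-1}=0$ because the residue maps form a complex, so it has the stated form. Subtracting $\{t_r\}$ times its obvious lift removes the ramification along $t_r$, and induction applies.

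Finally $\H^i(\kappa)=0$ for $i\geq2$, so in degree $d+1$ only $|J|=d$ contributes. Uniqueness follows from \eqref{eq:det}.
\end{proof}

\subsection{Cohomological invariants}
An element of $\Inv^i(\Ucal,\H)$ assigns a class in $\H^i(E)$ to each point of the stack $\Ucal$ over a field $E$, compatibly with field extensions and specialization. For a normal variety $U$ with function field $F$, let $\Hnr^i(U)\subset\H^i(F)$ be the subgroup of classes with no residue at the points of codimension one of $U$.

We use two facts from \cite{Pir} and \cite[Sec.~2]{DLP1}. First, $\Inv^i(U,\H)=\Hnr^i(U)$ for a smooth variety $U$. Second, on a smooth stack, restriction to a dense open substack is injective, and it is bijective if the complement has codimension at least two.

\begin{lm}\label{lm:coarse}
Let $\Ucal$ be a smooth connected separated Deligne--Mumford stack over a field, with quasi-projective coarse space $U$. If the stabilizers at the points of codimension at most one have order prime to $\ell$, then $\Inv^i(\Ucal,\H)=\Hnr^i(U)$.
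\end{lm}
\begin{proof}
A class in $\Hnr^i(U)$ is an invariant of the smooth locus of $U$. Its pullback extends to $\Ucal$, since the complement has codimension at least two.

Let $\xi\in U$ have codimension at most one. Over $\Ocal^h_{U,\xi}$ the stack has the form $[\Spec R/G]$, with $R$ regular local and $G$ finite. An $\ell$-Sylow subgroup of $G$ acts freely. Its ring of invariants $R_\xi$ is therefore finite of degree prime to $\ell$ over $\Ocal^h_{U,\xi}$, and $\Spec R_\xi$ maps to $\Ucal$.

When $\xi$ is generic this gives a point $P$ of $\Ucal$ over a separable extension $F'/F$ of degree prime to $\ell$, so the pullback is injective. Given an invariant $\alpha$, put $\alpha_F=[F':F]^{-1}\cores\alpha(P)$. Two points of $\Ucal$ lifting the same map $\Spec E\to\Spec F$ become isomorphic over an extension of degree prime to $\ell$, so $\alpha$ takes the same value on them. The base change formula for corestriction then shows that $\alpha_F$ pulls back to $\alpha$ over the generic point.

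If $\xi$ has codimension one, $\alpha_F$ becomes unramified on $R_\xi$. It is then unramified at $\xi$ by \eqref{eq:res}.
\end{proof}

\subsection{Corners and balanced weights}\label{sec:corners}
A \emph{pair} $(\Xcal,\Dcal)$ consists of the following data.
\begin{itemize}
\item A regular connected Deligne--Mumford stack $\Xcal$ of dimension $d\geq1$, proper and flat over $\Ocal$, with trivial generic stabilizer and projective coarse space $X$.
\item A divisor $\Dcal=\sum\Dcal_i$, where the $\Dcal_i$ are regular, possibly disconnected, and meet transversally. In the local case $\Dcal$ must contain the closed fibre.
\end{itemize}
We call the pair \emph{smooth} if $\Xcal$ is smooth over $\Ocal$. We write $\Ucal=\Xcal\smallsetminus\Dcal$, and $F$ for the function field of $X$.

A \emph{corner} is a point $x\in X$ lying on $d$ of the divisors. An \emph{ordered corner} $\bx=(x;i_1,\dots,i_d)$ is a corner together with an ordering of these divisors. A \emph{boundary curve} is a connected component $Z$ of an intersection $\Dcal_{i_1}\cap\dots\cap\Dcal_{i_{d-1}}$ which lies over the closed point of $\Ocal$. We use the same letter for its reduced image in $X$.

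A \emph{balanced weight} with values in $A$ is an alternating function $w$ on the ordered corners such that, for every boundary curve $Z$,
\[\sum_{x\in Z}w(x;i_1,\dots,i_{d-1},i_x)=0.\]
The sum runs over the corners on $Z$, and $\Dcal_{i_x}$ is the remaining divisor through $x$. These weights form a group $\Bal(\Xcal,A)$.

Let $x\in X$ be a closed point with stabilizer $G_x$, and let $R$ be the strict henselization of $\Xcal$ at $x$. Then $\Spec R$ is the universal cover of $\Xcal\times_X\Spec\Ocal^h_{X,x}$. Hence $L=\Frac R$ is Galois over $\Frac\Ocal^h_{X,x}$, with a group $G$ fitting in an exact sequence
\[1\to G_x\to G\to{\rm Gal}(\overline{\FF}_p/\kappa(x))\to1.\]
Let $t_1,\dots,t_r\in R$ be equations of the divisors through $x$. Each ideal $(t_j)$ is $G$-stable. Fix a common multiple $N$ of the orders of all stabilizers. Taking norms shows that each $N\Dcal_i$ descends to a Cartier divisor on $X$. We write $f_j\in\Ocal_{X,x}$ for the local equations of these divisors, so that $f_j$ is $t_j^N$ times a unit.

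If $\bx$ is an ordered corner, the sequence $t_1,\dots,t_d$ defines a lexicographic valuation on $L$. Its restriction to $F$ is a full chain $v_\bx$. It is the only valuation of $F$ centered at $x$ for which
\begin{equation}\label{eq:char}
v(f_1)\gg v(f_2)\gg\dots\gg v(f_d)>0,
\end{equation}
where $a\gg b$ means that $a$ exceeds every multiple of $b$. Indeed, extend such a valuation to one dominating $R$. The centers of its coarsenings are forced to be $(t_1)\subset(t_1,t_2)\subset\cdots$, and this determines it.

The lexicographic valuation is $G$-invariant and has residue field $\overline{\FF}_p$. So by \eqref{eq:cor} its ramification index over $v_\bx$ is $|G_x|$, and
\begin{equation}\label{eq:vx}
\kappa(v_\bx)=\kappa(x),\qquad\det v_\bx(f)=N^d/|G_x|.
\end{equation}

In the same way, a boundary curve $Z$ with an ordering of its $d-1$ divisors defines a chain $u_Z$ of length $d-1$. The field $\kappa(u_Z)$ is a finite extension of the function field $\kappa(Z)$. By \eqref{eq:char}, $\kappa(u_Z)$ has exactly one place above each corner $x\in Z$, and composing $u_Z$ with this place gives $v_\bx$.

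For $\alpha\in\H^{d+1}(F)$ we define a function $\rho(\alpha)$ on ordered corners by
\[\rho(\alpha)(\bx)=\partial_{v_\bx}\alpha\in\Lambda.\]

\subsection{Kato homology}
For a proper $\Ocal$-scheme $T$, the Kato complex ${\rm KC}(T)$ has $\bigoplus\H^{a+1}(\kappa(t))$ in degree $a$, where $t$ runs over the points whose closure has dimension $a$. The differentials are the residue maps. Its homology is denoted ${\rm KH}_a(T)$.

\begin{thm}[{Kerz--Saito \cite[Thm.~8.1]{KS1}}]\label{thm:KS}
If $T$ is smooth and proper over a finite field of characteristic $p$, then ${\rm KH}_a(T)=0$ for $a>0$. In the local case, if $T$ is regular, proper and flat over $\Ocal$, then ${\rm KH}_a(T)=0$ for all $a$.
\end{thm}

If $T$ is connected in the first case, then summation identifies ${\rm KH}_0(T)$ with $\Lambda$, by Poincar\'e duality.

\begin{prop}\label{prop:schemes}
If $(Y,E)$ is a pair and $Y$ is a scheme, then $\rho$ is an isomorphism from $\Hnr^{d+1}(Y\smallsetminus E)$ onto $\Bal(Y,\Lambda)$.
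\end{prop}
\begin{proof}
Let $Y^{(j)}$ be the disjoint union of the $j$-fold intersections of the divisors $E_i$. The complex ${\rm KC}(Y)/{\rm KC}(E)$ has top homology $\Hnr^{d+1}(Y\smallsetminus E)$. It is resolved by
\[\cdots\to{\rm KC}(Y^{(2)})\to{\rm KC}(Y^{(1)})\to{\rm KC}(Y),\]
as one checks point by point. The associated spectral sequence has $E^1_{j,a}={\rm KH}_a(Y^{(j)})$. By Theorem \ref{thm:KS} it is concentrated in the row $a=0$, where it has one copy of $\Lambda$ for each component of $Y^{(j)}$ lying over the closed point of $\Ocal$. Hence the edge map, which is the iterated residue up to sign, identifies the top homology with the kernel of $E^1_{d,0}\to E^1_{d-1,0}$. This kernel is $\Bal(Y,\Lambda)$.
\end{proof}

We also need Gabber's theorem \cite[Thms.~2.1 and 2.4]{IT}. Let $X$ be integral, projective and flat over $\Ocal$, and let $D\subsetneq X$ be closed. Then there is an alteration $\pi\colon Y\to X$ of degree prime to $\ell$, with $Y$ regular, connected and projective, such that $\pi^{-1}(D)$ is the support of a simple normal crossings divisor.

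\begin{cor}\label{cor:detect}
If $\alpha\in\H^{d+1}(F)$ satisfies $\partial_v\alpha=0$ for all full chains $v$, then $\alpha=0$.
\end{cor}
\begin{proof}
Choose $D\subset X$, containing the closed fibre in the local case, such that $\alpha$ comes from the cohomology of $X\smallsetminus D$. Take $\pi$ as above. Then $\rho(\pi^*\alpha)=0$ by \eqref{eq:res}, so $\pi^*\alpha=0$ by Proposition \ref{prop:schemes}. Since the degree of $\pi$ is prime to $\ell$, we get $\alpha=0$.
\end{proof}

\section{Top degree classes on a stack}

In this section $(\Xcal,\Dcal)$ is a smooth pair.

\subsection{The local computation}
Let $v$ be a full chain on a finite extension of $F$ whose center on $X$ is a corner $x$. For an ordering $\bx$ of $x$, define the \emph{multiplicity}
\[\mu(v,\bx)=[\kappa(v):\kappa(x)]\,\frac{\det v(f)}{\det v_\bx(f)}\in\mathbb{Q}.\]
By \eqref{eq:vx} it is alternating in the ordering. If $v'$ extends $v$, then
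\begin{equation}\label{eq:mu}
\mu(v',\bx)=e(v'/v)[\kappa(v'):\kappa(v)]\,\mu(v,\bx).
\end{equation}

\begin{prop}\label{prop:key}
Let $\alpha\in\Hnr^{d+1}(U)$, and let $v$ be a full chain on $F$ with center $x\in X$.
\begin{enumerate}
\item If $x$ is not a corner, then $\partial_v\alpha=0$.
\item If $x$ is a corner, then $\mu(v,\bx)\in\ZZ_{(\ell)}$ and $\partial_v\alpha=\mu(v,\bx)\,\partial_{v_\bx}\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
We keep the notation $R,L,G,t_1,\dots,t_r$ of Section \ref{sec:corners}.

\emph{Step 1: reduction to a toric singularity.} Extend $v$ to a valuation $\tilde v$ of $L$ dominating $R$. Let $P$ be a pro-$\ell$ Sylow subgroup of the decomposition group of $\tilde v$ in $G$. Let $v'$ be the restriction of $\tilde v$ to $L^P$, and let $\kappa'$ be its residue field. Then $e'=e(v'/v)$ is finite and prime to $\ell$. The field $\kappa'$ is a union of extensions of $\kappa(v)$ of degree prime to $\ell$, and its absolute Galois group is $\ZZ_\ell$. In particular $\kappa'$ is infinite.

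The inertia subgroup of $P$ is $I=P\cap G_x$. Since $P/I\simeq\ZZ_\ell$, we can write $P=I\rtimes\Phi$ with $\Phi\simeq\ZZ_\ell$. The group $I$ is tame, so it is abelian and $P$ acts on it through the cyclotomic character. It follows that $P$ preserves every summand of the decomposition of $R$ into eigenspaces for $I$. Indeed, if $\sigma y=\chi(\sigma)y$ for all $\sigma\in I$, then for $h\in P$ we have
\[\sigma(hy)=h\big(\chi(h^{-1}\sigma h)\big)\,hy=\chi(\sigma)\,hy.\]

Put $S=R^\Phi$ and $\Ocal'=(\Ocal^{sh})^\Phi$. By Galois descent $R=S\otimes_{\Ocal'}\Ocal^{sh}$. Thus $S$ is a regular local ring with residue field $\kappa'$. It is graded by the character group of $I$, and its degree zero part is $S_0=R^P$.

The ideals $(t_j)$ descend to homogeneous ideals of $S$. So we can choose a homogeneous regular system of parameters $y_1,\dots,y_d$ of $S$ with $y_jR=t_jR$ for $j\leq r$. In the local case we take the equation of the closed fibre to be a uniformizer of $\Ocal$. Then $S$ is the henselization at the origin of the polynomial ring over $\Ocal'$ in the $y_j$, the uniformizer being omitted. Taking degree zero parts, $S_0$ is the henselization of an affine simplicial toric scheme $V$ over $\Ocal'$ at the origin of its closed fibre. Let $M$ be the lattice of Laurent monomials of degree zero in $y_1,\dots,y_d$, and let $z=(z_1,\dots,z_d)$ be a basis of $M$.

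\emph{Step 2: the toric case.} A height one prime of $S_0$ outside the divisors $y_1=0,\dots,y_r=0$ lies over a point of codimension one of $U$. So $\alpha$ is unramified there.

Choose a smooth subdivision of the cone of $V$, and let $V'\to\Spec S_0$ be the base change of the corresponding toric resolution. Let $\Delta\subset V'$ be the toric boundary, together with the closed fibre over $\Ocal'$ in the local case. The class $\alpha$ is unramified outside $\Delta$. The only closed points of $V'$ on $d$ branches of $\Delta$ are the fixed points $q_\tau$, one for each maximal cone $\tau$. The monomial equations of these branches form a basis of $M$.

Apply Lemma \ref{lm:local} at the closed points of $V'$. Over the henselization at $q_\tau$ we get $\alpha=\{z_1,\dots,z_d\}\cdot a_\tau$ for some $a_\tau\in\H^1(\kappa')$. Here a change of basis of $M$ only changes the sign, because $\{-1\}\cdot a_\tau=0$. At the other closed points both $\alpha$ and all classes $\{z_1,\dots,z_d\}\cdot a$ vanish over the henselization.

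Suppose that $\tau$ and $\tau'$ share a wall. The wall gives a curve $\PP^1_{\kappa'}\subset V'$ through $q_\tau$ and $q_{\tau'}$. Take the iterated residue of $\alpha-\{z_1,\dots,z_d\}\cdot a_\tau$ along the $d-1$ branches containing this curve. The result lies in $\H^2(\kappa'(\PP^1))$. It is unramified away from $q_{\tau'}$, where its residue is $\pm(a_{\tau'}-a_\tau)$. The reciprocity law on $\PP^1$ gives $a_\tau=a_{\tau'}$. Any two maximal cones are connected through walls, so all the $a_\tau$ are equal to one element $a$.

Thus $\alpha-\{z_1,\dots,z_d\}\cdot a$ vanishes over the henselization of $V'$ at every closed point. The valuation $v'$ is centered at such a point, since $V'$ is proper over $S_0$. By \eqref{eq:det} and \eqref{eq:res},
\begin{equation}\label{eq:first}
e'\,(\partial_v\alpha)|_{\kappa'}=\det v'(z)\cdot a.
\end{equation}

\emph{Step 3: conclusion.} If $r<d$, then $\alpha$ is unramified along the toric divisor of $V'$ that comes from $y_d=0$. This divisor contains some $q_\tau$, so $a=0$ by Lemma \ref{lm:local}. Restriction from $\kappa(v)$ to $\kappa'$ is injective, so \eqref{eq:first} proves (1).

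If $r=d$, let $v''$ be the restriction to $L^P$ of the lexicographic valuation, and put $e''=e(v''/v_\bx)$. The value group of $v''$ is $M$, so we may choose $z$ with $\det v''(z)=1$. The argument giving \eqref{eq:first} also gives $e''(\partial_{v_\bx}\alpha)|_{\kappa'}=a$. Each $f_j$ is a unit times an element of $M$, and therefore
\[\frac{\det v(f)}{\det v_\bx(f)}=\frac{e''}{e'}\cdot\frac{\det v'(f)}{\det v''(f)}=\frac{e''}{e'}\det v'(z)\in\ZZ_{(\ell)}.\]
By \eqref{eq:first}, $\partial_v\alpha$ is this number times the restriction of $\partial_{v_\bx}\alpha$ to $\kappa(v)$. That restriction is multiplication by $[\kappa(v):\kappa(x)]$, which proves (2).
\end{proof}

\subsection{The global computation}

\begin{thm}\label{thm:general}
For every smooth pair $(\Xcal,\Dcal)$, the map $\rho$ is an isomorphism
\[\Hnr^{d+1}(U)\simeq\Bal(\Xcal,\Lambda).\]
\end{thm}
\begin{proof}
Let $\alpha\in\Hnr^{d+1}(U)$. Applying Proposition \ref{prop:key}(2) to the chains given by the different orderings of a corner shows that $\rho(\alpha)$ is alternating.

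Let $Z$ be a boundary curve. By reciprocity, the residues of $\partial_{u_Z}\alpha$ at the places of the global field $\kappa(u_Z)$ sum to zero. By Proposition \ref{prop:key}(1) only the places above corners contribute, and there is one above each corner of $Z$. So $\rho(\alpha)$ is balanced.

If $\rho(\alpha)=0$, then $\partial_v\alpha=0$ for all full chains by Proposition \ref{prop:key}, and $\alpha=0$ by Corollary \ref{cor:detect}. Thus $\rho$ is injective.

Now let $w$ be a balanced weight. Choose an alteration $\pi\colon Y\to X$ as in Gabber's theorem, with $E=\pi^{-1}(D)$. For an ordered corner $\by$ of $(Y,E)$ put
\[w'(\by)=\begin{cases}\mu(v_\by,\bx)\,w(\bx)&\text{if $x=\pi(y)$ is a corner},\\ 0&\text{otherwise}.\end{cases}\]
This makes sense by Proposition \ref{prop:key}(2) and \eqref{eq:mu}, and it does not depend on the ordering of $x$. Near $y$ the $f_j$ are units times monomials in the equations of $E$, and $\det v_\by(f)$ is the determinant of the matrix of exponents. So $w'$ is alternating.

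We claim that $w'$ is balanced. Let $C\subset Y$ be a boundary curve. For any closed point $y\in C$, let $v_y$ be the composite of $u_C$ with $\ord_y$. If $\pi(y)$ is a corner but $y$ is not, the $f_j$ are units times monomials in only $d-1$ parameters, so $\det v_y(f)=0$. It therefore suffices to show that
\begin{equation}\label{eq:sum}
\sum_x\Big(\sum_{y\in C,\ \pi(y)=x}\mu(v_y,\bx)\Big)w(\bx)=0,
\end{equation}
where $x$ runs over the corners of $\Xcal$. We may assume that some $\mu(v_y,\bx)$ is nonzero.

Suppose first that $\pi(C)=\{x\}$. Let $h\in\kappa(C)^*$ be the iterated tame symbol of $\{f_1,\dots,f_d\}$ along $u_C$. Then $\det v_y(f)=\ord_y(h)$, and \eqref{eq:sum} holds because the divisor of $h$ has degree zero.

Suppose now that $\pi(C)$ is a curve. Since some $\det v_y(f)$ is nonzero, $d-1$ of the $f_j$ vanish on $C$. Hence $\pi(C)$ is a boundary curve $Z$. Order each corner $x\in Z$ so that the divisors containing $Z$ come first, in a fixed order, and write $f'=(f_1,\dots,f_{d-1})$. Let $\lambda$ be the length of $\Ocal_{Z,x}/(f_d)$. The function $f_d$ is a unit for both $u_C$ and $u_Z$, and $\kappa(u_Z)$ has a single place above $x$. Therefore
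\begin{align*}
\sum_{\pi(y)=x}[\kappa(y):\kappa(x)]\det v_y(f)&=\det u_C(f')\,[\kappa(C):\kappa(Z)]\,\lambda,\\
\det v_\bx(f)&=\det u_Z(f')\,[\kappa(u_Z):\kappa(Z)]\,\lambda.
\end{align*}
The inner sum in \eqref{eq:sum} is the quotient of these two numbers. It is the same for all corners $x\in Z$, because changing $x$ changes $f'$ only by units at the generic point of $Z$. So \eqref{eq:sum} follows from the balancing of $w$ along $Z$. This proves the claim.

By Proposition \ref{prop:schemes}, $w'=\rho(\beta)$ for some $\beta\in\Hnr^{d+1}(Y\smallsetminus E)$. The discrete valuations of $\kappa(Y)$ above a point of codimension one of $U$ are given by points of codimension one of $Y\smallsetminus E$. Hence $\cores\beta\in\Hnr^{d+1}(U)$.

It remains to compute $\rho(\cores\beta)$. Let $v$ be an extension of $v_\bx$ to $\kappa(Y)$, and let $\eta_j\in Y$ be the center of its truncation of length $j$. The point $\pi(\eta_j)$ has codimension $j$, so $\eta_j$ also has codimension $j$. The function $f_j$ vanishes at $\eta_j$ but not at $\eta_{j-1}$. So $\eta_j$ lies on a component of $E$ that does not contain $\eta_{j-1}$. By induction $\eta_j$ is a generic point of a $j$-fold intersection of components of $E$, and thus $v=v_\by$ for an ordered corner $\by$ of $Y$. By \eqref{eq:mu},
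\[\partial_v\beta=\mu(v,\bx)\,w(\bx)=e(v/v_\bx)[\kappa(v):\kappa(x)]\,w(\bx).\]
Summing over $v$ and using \eqref{eq:cor}, we get $\rho(\cores\beta)=\deg(\pi)\,w$. Since $\deg(\pi)$ is prime to $\ell$, the weight $w$ is in the image of $\rho$.
\end{proof}

\subsection{Changing the base field}
Let $\Xcal$ now be a smooth proper Deligne--Mumford stack over $\ZZ_{(p)}$, of relative dimension $\delta\geq1$ and with projective coarse space. Let $\Dcal$ be a relative simple normal crossings divisor, with complement $\Ucal$. Assume that the fibres of $\Xcal$ are geometrically connected with trivial generic stabilizer, and that all the corners of $\Xcal_{\FF_p}$ have residue field $\FF_p$.

\begin{cor}\label{cor:fields}
Let $\bfk$ and $c$ be as in the introduction, and let $U_\bfk$ be the coarse space of $\Ucal_\bfk$. Then $\Hnr^i(U_\bfk)=0$ for $i>\delta+c$, and iterated residues give an isomorphism
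\[\Hnr^{\delta+c}(U_\bfk)\simeq\Bal(\Xcal_{\FF_p},\H^c(\bfk)).\]
\end{cor}
\begin{proof}
The function field of $U_\bfk$ has $\ell$-cohomological dimension $\delta+c$, which gives the vanishing. For finite $\bfk$ the isomorphism is Theorem \ref{thm:general}. For local $\bfk$, apply that theorem to $\Xcal_\Ocal$, adding the closed fibre to $\Dcal$. The corners and boundary curves are then those of the closed fibre, and $\H^2(\bfk)=\Lambda$.

Let $\bfk$ be finitely generated and infinite, and replace $\Xcal$ by $\Xcal_{\FF_p}$. Each $v_\bx$ extends to a chain on the function field of $U_\bfk$ which is trivial on $\bfk$, has the same value group, and has residue field $\bfk$. These chains define a map $\rho_\bfk$ from $\Hnr^{\delta+c}(U_\bfk)$ to the $\H^c(\bfk)$-valued functions on ordered corners. It commutes with restriction and corestriction along finite extensions of $\bfk$.

Suppose that $\bfk$ is the function field of a pair $(T,B)$ over $\FF_p$ with $T$ a scheme, and put $T^\circ=T\smallsetminus B$. The corners of $\Xcal\times T$ are the pairs of corners. Its boundary curves are the components of the products of a corner and a boundary curve. So Theorem \ref{thm:general} gives
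\[\Hnr^{\delta+c}(U\times T^\circ)\simeq\Bal(\Xcal,\Bal(T,\Lambda))\simeq\Bal(\Xcal,\Hnr^c(T^\circ)).\]
This isomorphism is $\rho_\bfk$. Indeed, let $v$ be a full chain on $\bfk$. By Proposition \ref{prop:key}, $\partial_v\partial_{v_\bx}\alpha$ equals $\mu(v,\bt)\rho(\alpha)(\bx,\bt)$ if $v$ is centered at a corner $t$ of $T$, and it is zero otherwise. These are also the residues of the class in $\Hnr^c(T^\circ)$ with weight $\rho(\alpha)(\bx,-)$. By Corollary \ref{cor:detect} that class is $\partial_{v_\bx}\alpha$.

In general, a given class in $\Hnr^{\delta+c}(U_\bfk)$ is unramified on $U\times T_0$ for some smooth model $T_0$ of $\bfk$. Likewise, the finitely many values of a given balanced weight are unramified on some $T_0$. Gabber's theorem gives a pair $(T,B)$ and an alteration $T^\circ\to T_0$ of degree prime to $\ell$. Restricting to the function field of $T$ and corestricting back, we see that $\rho_\bfk$ takes values in the balanced weights, is injective, and is onto them.
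\end{proof}

\section{Moduli of curves and of abelian varieties}

\subsection{Barycentric subdivision}\label{sec:bary}
The boundaries of the usual compactifications have normal crossings, but not simple normal crossings. Let $\overline{\Ucal}$ be smooth and proper of relative dimension $\delta$, with a relative normal crossings boundary. Blow up the locus where $\delta$ branches meet, then the strict transform of the locus where $\delta-1$ branches meet, and so on. \'Etale locally, this is the toric modification given by the barycentric subdivision of an orthant.

The result $\Xcal$ is smooth, and its boundary $\Dcal_1+\dots+\Dcal_\delta$ has simple normal crossings. Here $\Dcal_j$ corresponds to the barycenters of the $j$-dimensional faces. Every corner lies on all the $\Dcal_j$, so a balanced weight is just a function on corners. The local description gives the following, on each geometric fibre.
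\begin{enumerate}
\item A corner is an isomorphism class of points of $\overline{\Ucal}$ with $\delta$ ordered branches.
\item For $j<\delta$, a component of $\bigcap_{i\neq j}\Dcal_i$ is a quotient of $\PP^1$. Its corners are the two orderings that differ by exchanging the branches in positions $j$ and $j+1$. If these are isomorphic, it has a single corner.
\item The intersection $\Dcal_1\cap\dots\cap\Dcal_{\delta-1}$ is the stack of points of $\overline{\Ucal}$ with $\delta-1$ ordered branches.
\end{enumerate}

\subsection{Curves}
Let $g\geq4$ and $\delta=3g-3+n$. The trivalent graphs under consideration have $2g-2+n\geq6$ vertices. Automorphisms of graphs act on half-edges and fix the legs. A graph is \emph{simple} if it has neither loops nor parallel edges.

\begin{lm}\label{lm:graphs}
\begin{enumerate}
\item A weight system vanishes on every graph that is not simple.
\item No automorphism of a simple trivalent graph acts on the edges as a transposition.
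\item Let $\Gamma'$ be connected, without loops, and with at least three vertices. Then an automorphism of $\Gamma'$ that fixes every edge is trivial.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $a,b$ be parallel edges. One of their endpoints is joined to a third vertex by an edge $e$, which we put last. In the IHX relation obtained by contracting $e$, the two other terms differ by exchanging the labels $a$ and $b$. They cancel, so the weight is zero. If instead $a$ is a loop, let $e$ be the adjacent edge. The two other terms then have parallel edges.

(2) Such an automorphism must move a vertex $u$ to another vertex $u'$. Then $u$ carries no leg. An edge at $u$ that is fixed joins $u$ to $u'$, so at most one edge at $u$ is fixed. Hence both transposed edges contain $u$. They then both contain $u'$, so they are parallel, a contradiction.

(3) If the automorphism moved $u$ to $u'$, all edges at $u$ or $u'$ would join these two vertices. This contradicts connectedness. So all vertices are fixed, and since there are no loops, all half-edges are fixed.
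\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the Riemann--Hurwitz formula, the smooth curves of genus $g$ with an automorphism of order $\ell$ form a locus of dimension at most $2g-1\leq3g-5$. The map $\Mcal_{g,n}\to\Mcal_g$ is smooth and representable, so Lemma \ref{lm:coarse} applies to $\Mcal_{g,n}$.

Let $\Xcal$ be the barycentric blow-up of $\overline{\Mcal}_{g,n}$. The branches of the boundary at a stable curve correspond to its nodes. A stable curve with $\delta$ nodes is determined by its dual graph, which is trivalent. It is defined over the prime field, and it has the same automorphisms as its graph. So the corners of $\Xcal_{\FF_p}$ are rational, and they are the isomorphism classes of ordered trivalent graphs. By Corollary \ref{cor:fields}, it remains to prove that $\Bal(\Xcal_{\FF_p},A)=W_{g,n}(A)$ for every abelian group $A$.

By Section \ref{sec:bary}, a function $w$ is balanced if and only if the following two conditions hold.
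\begin{itemize}
\item[(a)] Exchanging two consecutive edges changes the sign of $w$, and $w$ vanishes whenever the exchange does not change the isomorphism class.
\item[(b)] Let $\Gamma'$ be a stable graph with $\delta-1$ ordered edges. Then $w$ sums to zero over the isomorphism classes of ordered trivalent graphs that give $\Gamma'$ when their last edge is contracted.
\end{itemize}
In (b), exactly one vertex of $\Gamma'$ is not trivalent of genus zero. It is either four-valent of genus zero or univalent of genus one. In the second case the sum has a single term, whose last edge is a loop.

A balanced weight therefore vanishes on graphs with a loop, by (b), and on graphs with parallel edges, by (a). Weight systems have the same property by Lemma \ref{lm:graphs}(1). So let $w$ be any function supported on simple graphs.

By Lemma \ref{lm:graphs}(2), condition (a) says exactly that $w$ is alternating. If $\Gamma'$ has a loop or a vertex of genus one, no simple graph contracts to it, so neither (b) nor IHX imposes anything. Otherwise the three splittings of the four-valent vertex are pairwise non-isomorphic as ordered graphs, by Lemma \ref{lm:graphs}(3). In that case (b) is the IHX relation.
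\end{proof}

\subsection{Abelian varieties}

\begin{lm}\label{lm:sym}
Let $\gamma\neq\pm1$ be a semisimple automorphism of a vector space of dimension $g$. Then at least $g-1$ eigenvalues of ${\rm Sym}^2\gamma$, counted with multiplicity, are different from $1$.
\end{lm}
\begin{proof}
Let $\zeta_1,\dots,\zeta_g$ be the eigenvalues of $\gamma$. If some eigenvalue, say $\zeta_1$, is not $\pm1$, then for each $j$ one of $\zeta_1\zeta_j$ and $\zeta_j^2$ is different from $1$. Otherwise $1$ and $-1$ occur with positive multiplicities $a$ and $b$. Then $-1$ occurs $ab\geq g-1$ times in ${\rm Sym}^2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\sigma\neq\pm1$ be an automorphism of $\ell$-power order of a principally polarized abelian variety. An automorphism of order prime to the characteristic which acts trivially on the Lie algebra is trivial. So $\sigma$ does not act on the Lie algebra as $\pm1$. By Lemma \ref{lm:sym}, its fixed locus in the deformation space has codimension at least $g-1\geq2$. Hence Lemma \ref{lm:coarse} applies to $\Acal'_g$, and also to $\Acal_g$ when $\ell$ is odd. The two stacks have the same coarse space, so the pullback is bijective for odd $m$.

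Choose a smooth projective ${\rm GL}_g(\ZZ)$-admissible fan for the cone $\Omega$ of positive definite forms in $g$ variables. By \cite[IV.5.7, V.5.8]{FC} it gives a smooth proper compactification of $\Acal_g$ over $\ZZ_{(p)}$, with relative normal crossings boundary and projective coarse space. The strata are indexed by the orbits of cones. Along the stratum of a cone meeting $\Omega$, the compactification is formally the corresponding split toric scheme modulo the stabilizer of the cone. Rigidify this compactification along $\{\pm1\}$, and let $\Xcal$ be its barycentric blow-up.

Call \emph{chambers} and \emph{walls} the cones of dimensions $\delta$ and $\delta-1$ in the barycentric subdivision of the fan. All of them meet $\Omega$, since the cones in its boundary have dimension at most $\delta-g$. So each wall lies on exactly two chambers, and any two chambers are connected through walls. The corners of $\Xcal_{\FF_p}$ are rational and correspond to the orbits of chambers. The boundary curves correspond to the orbits of walls.

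The rays of a chamber are ordered by the dimensions of the cones whose barycenters they contain, and ${\rm GL}_g(\ZZ)$ respects this order. An element carrying a chamber to an adjacent one would therefore fix their common wall pointwise. It would have finite order, which contradicts Lemma \ref{lm:sym}. So every boundary curve has two distinct corners. A balanced weight is thus a ${\rm GL}_g(\ZZ)$-invariant function on chambers that takes opposite values on adjacent chambers.

Orient the space of forms, and let $\epsilon(\tau)=\pm1$ be the orientation of the ordered rays of a chamber $\tau$. Adjacent chambers have opposite orientations. So the functions taking opposite values on adjacent chambers are those of the form $\tau\mapsto\epsilon(\tau)a$. An element $\gamma\in{\rm GL}_g(\ZZ)$ multiplies $\epsilon$ by $\det({\rm Sym}^2\gamma)=\det(\gamma)^{g+1}$. Invariance is therefore automatic for odd $g$, and it means $2a=0$ for even $g$. Corollary \ref{cor:fields} now gives the statements about $\Acal'_g$.

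Finally, the corners of $\Xcal$ have trivial stabilizers. Over the henselization at a corner the $\{\pm1\}$-gerbe is neutral, since the residue field is finite. A class whose pullback to $\Acal_g$ vanishes therefore has zero residue at every corner, and so it is zero.
\end{proof}

\subsection{Counting invariants}

\begin{cor}\label{cor:final}
Let $\bfk$ be finite or local, let $g\geq4$, and put $I_g(m)=\Inv^{3g-3+c}(\Mcal_g,\H)$.
\begin{enumerate}
\item The group $I_g(m)$ is finite and depends only on $g$ and $m$. Its nonzero elements are nonconstant.
\item If $p$ is odd, then $\dim_{\FF_2}I_g(2)\geq\lfloor(g+3)/4\rfloor$.
\item For $g=6$ and $g=10$, the group $I_g(m)$ contains an element of order $m$. For $g=4,5,7,8,9$ we have $I_g(\ell)=0$ for all but finitely many primes $\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
Point (1) follows from Theorem \ref{thm:A} and the vanishing of $\H^i(\bfk)$ for $i>c$.

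For (2), let $J$ be the lattice of integer valued weight systems in the sense of finite type invariants. These are the functions on connected trivalent graphs with $2g-2$ vertices, with a cyclic order at each vertex, that satisfy antisymmetry and the Jacobi relation. All signs disappear modulo $2$, so $J/2J$ embeds in $W_{g,0}(\ZZ/2\ZZ)$.

The weight system of $\mathfrak{sl}_N$ is a polynomial in $N$ whose coefficients lie in $J$ \cite{BN}. After division by $N^2-1$ it is multiplicative under connected sum along edges, by Schur's lemma. Up to sign, the divided weight system takes the value $2N$ on the theta graph and $2N^2(N^2+12)$ on the cube. For $0\leq b\leq(g-1)/4$, a connected sum of $b$ cubes and $g-1-4b$ theta graphs therefore gives a nonzero multiple of $N^{g-1-2b}(N^2+12)^b$. These polynomials vanish to different orders at $N=0$, so they are linearly independent. Hence $J$ has rank at least $\lfloor(g+3)/4\rfloor$.

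For (3), note that $W_{g,0}(A)={\rm Hom}(\mathcal{G}_g,A)$ for a finitely generated abelian group $\mathcal{G}_g$. Its rank is the dimension of the trivalent part of the homology of Kontsevich's even graph complex. By the computer calculations tabulated in \cite{Wat,BW}, this rank is $0,0,1,0,0,0,1$ for $g=4,\dots,10$.
\end{proof}

\begin{rmk}\label{rmk:real}
Over $\mathbb{R}$, the answer to the first question of the introduction follows directly from known results. For $g\geq4$, the invariants of $\Mcal_g$ are the unramified cohomology of the smooth variety $V$ of curves without automorphisms. There are $\lfloor(3g+4)/2\rfloor$ topological types of real curves of genus $g$. Each has a connected moduli space \cite{SeSi}, which stays connected when a subset of codimension at least two is removed. So this number counts the components of $V(\mathbb{R})$. The theorem of Colliot-Th\'el\`ene and Parimala \cite{CTP} identifies the mod $2$ unramified cohomology above the dimension with the locally constant functions on $V(\mathbb{R})$. Hence, for $m=2$,
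\[\Inv^i(\Mcal_{g,\mathbb{R}},\H)\simeq(\ZZ/2\ZZ)^{\lfloor(3g+4)/2\rfloor}\qquad(i>3g-3).\]
For $g\geq6$ the invariants of $\Mcal_g$ constructed in \cite{JP} lie in these groups. Theorem \ref{thm:A} shows that over finite and non-archimedean local fields the role of the topological types is played by trivalent graphs modulo IHX.
\end{rmk}

\end{document}
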